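\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\allowdisplaybreaks
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Complete leading-order transverse amplitudes of $B_c\to J/\psi V$ and $B_c^*\to\eta_c V$ decays at twist three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the transverse helicity amplitudes of $B_c\to J/\psi V$ and $B_c^*\to\eta_cV$ ($V=\rho,K^*$) at leading order in $\alpha_s$, in the heavy-quark velocity and in $\Lambda_{\rm QCD}/m_{b,c}$. Three effects omitted in earlier QCD factorization studies enter at the order of the naively factorized amplitude. They are gluon exchange between the spectator and the light quarks, the $q\bar qg$ component of $V$, and, for the $\eta_c$, weak annihilation. We obtain all kernels in closed form for any $m_c/m_b$ and show that the convolutions have no endpoint divergence. For $V=\rho$, the new terms have a modulus of $(4\sim9)\%$ of the transverse amplitudes, against less than $1\%$ for the longitudinal one. In $B_c\to J/\psi\rho$ they lower $|{\cal A}_+/{\cal A}_-|^2$ by about $14\%$ and generate a relative strong phase of about $7^\circ$.
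\end{abstract}

\section{Introduction}

Both valence constituents of the $B_c$ and $B_c^*$ mesons are heavy, so their decays to charmonium can be treated in nonrelativistic QCD (NRQCD)~\cite{BBL}. Experimental information is accumulating. LHCb has observed $B_c^+\to J/\psi\pi^+\pi^0$~\cite{LHCb}, the final state of $B_c^+\to J/\psi\rho^+$, and ATLAS has observed the $B_c^*$~\cite{ATLAS}.

Chang, Chen and Xu~\cite{CCX} studied $B_c\to J/\psi V$ and $B_c^*\to\eta_cV$ in QCD factorization (QCDF)~\cite{BBNS}. They included the one-loop vertex corrections for all helicities (see also Ref.~\cite{Chang16}), with light-cone distribution amplitudes (LCDAs) in the Wandzura--Wilczek (WW) approximation, and found transverse fractions of $(10\sim20)\%$. For the longitudinal $B_c$ amplitude, more is known. Qiao, Sun, Yang and Zhu~\cite{QSYZ} computed it in NRQCD through one loop, including spectator scattering. Deng {\it et al.}~\cite{Deng} combined the two-loop vertex kernels~\cite{HKL} with lattice form factors~\cite{HPQCD}.

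The transverse amplitudes have no comparable treatment. Ref.~\cite{Deng} drops them as not reliably calculable in QCDF, and their counterparts in charmless $B\to VV$ decays do have endpoint divergences~\cite{BRY}. They have been estimated in $k_T$ factorization with two-particle LCDAs~\cite{Rui}. Three-particle terms have been considered for $B\to D^{(*)}L$ decays, with the gluon emitted from the $b\to c$ line~\cite{BBNS,Meiser}.

In the NRQCD limit, the transverse amplitudes of Ref.~\cite{CCX} are incomplete already at leading order, for two reasons. The form factor at large recoil itself requires a hard gluon~\cite{Kiselev}, and attaching that gluon to a light quark costs no further power of $\alpha_s$. In addition, a transverse amplitude starts at twist three, where the $q\bar qg$ and $q\bar q$ states of $V$ contribute at the same power.

Here we compute all of these leading-order terms and show that they are finite. To our knowledge, this has not been done before. We use the collinear expansion at twist three as formulated in Ref.~\cite{Anikin}. The diagrams are summed by treating the collinear gluon as a plane-wave background~\cite{Volkov} in light-front variables~\cite{KS}. Section~2 contains the derivation, section~3 the numerical estimates, and section~4 our conclusions.

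\section{Theoretical framework}
\subsection{The amplitude and its kinematics}

The $b\to c\bar ud$ transition is governed by
\begin{gather}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,(C_1Q_1+C_2Q_2),\\
Q_1=(\bar c_\alpha b_\alpha)_{V-A}(\bar d_\beta u_\beta)_{V-A},\qquad
Q_2=(\bar c_\alpha b_\beta)_{V-A}(\bar d_\beta u_\alpha)_{V-A},\nonumber
\end{gather}
with $d\to s$ for the $K^*$. Let $H_\lambda$ be the product of the two current matrix elements for helicity $\lambda$ of $V$. We write
\begin{equation}\label{amp}
{\cal A}_\lambda=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,a_1^\lambda H_\lambda,\qquad
a_1^\lambda=a_1+\delta_\lambda+{\cal O}(\alpha_s),\qquad a_1=C_1+\frac{C_2}{N_c}.
\end{equation}
Primed quantities will refer to $B_c^*\to\eta_cV$. The vertex corrections of Ref.~\cite{CCX} belong to the ${\cal O}(\alpha_s)$ term. Our aim is $\delta_\lambda$.

We take $m_b,m_c\gg\Lambda_{\rm QCD}$ at a fixed ratio and neglect the relative momenta inside the heavy mesons. For each helicity we keep the first nonvanishing power of $m_V$. Light-quark masses and QED are neglected. The light-quark line then conserves chirality, so no chiral-odd LCDA appears.

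In units $m_b+m_c=1$, define
\begin{gather}
r=2m_c,\qquad s=1-r,\qquad t=2-r=2m_b,\qquad \kappa=1-r^2,\nonumber\\
\xi=\frac1{N_c^2-1},\qquad \hat C_1=\xi C_1,\qquad \hat C_2=\frac{C_2}{N_c}.
\end{gather}
We label the incoming and outgoing spectator by $i$ and $o$. The components $(p^+,p^-)=(p^0+p^3,p^0-p^3)$ are
\begin{equation}
p_b=\tfrac t2(1,1),\quad p_i=\tfrac r2(1,1),\quad p_c=p_o=\tfrac12(r^2,1),\quad q=(\kappa,0),\quad k=p_i-p_o=\tfrac s2(r,-1),
\end{equation}
where $q$ is the momentum of $V$. Its quark, antiquark and gluon carry fractions $\alpha_1,\alpha_2,\alpha_3$. In two-particle terms $\alpha_1=x$ and $\alpha_2=\bar x\equiv1-x$. With $\omega=\kappa\alpha_3$, the propagators will produce
\begin{gather}
\Delta(y)=\frac{x_0}{x_0-y-i0},\qquad x_0=\frac{rs}{2\kappa}=\frac{m_c}{m_b+3m_c},\nonumber\\
D_0=\Delta(\alpha_3),\qquad D_b=\frac{s^2}{s^2+\omega},\qquad D_c=\frac{rs^2}{rs^2-t\omega-i0},\qquad \Omega=r^2+\omega .
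\end{gather}

We use the Dirac representation
\begin{equation}
\gamma\cdot p=\begin{pmatrix}\hat p&p^+\\ p^-&-\hat p\end{pmatrix},\qquad
\hat p=p_R\sigma^++p_L\sigma^-,\qquad \gamma_5=\begin{pmatrix}\sigma^3&0\\0&-\sigma^3\end{pmatrix}.
\end{equation}
Here $p_{R,L}$ are the circular transverse components, with $p^2=p^+p^-+p_Rp_L$. The matrices $\sigma^\pm$ raise and lower $J_z$, and $\Pi_{\up,\dn}$ denote the spin projectors. Writing $\psi=(\psi_1,\psi_2)^T$ and $\bar\psi=(\bar\psi_1,\bar\psi_2)$, the current $j^\mu=\bar\psi\gamma^\mu\psi$ has components
\begin{equation}\label{cur}
j^-=2\bar\psi_1\psi_2,\qquad j_{R,L}=2(\bar\psi_1\sigma^\mp\psi_1-\bar\psi_2\sigma^\mp\psi_2).
\end{equation}
The left-handed light fields have large components $u_1,\bar d_2$ (spin down) and small components $u_2,\bar d_1$ (spin up). Up to a constant, the weak vertex is
\begin{equation}\label{W}
W=(\bar d_2u_1)\,\bar c_1\Pi_\up b_2+(\bar d_1u_2)\,\bar c_2\Pi_\dn b_1-(\bar d_2u_2)\,\bar c_1\sigma^+b_1-(\bar d_1u_1)\,\bar c_2\sigma^-b_2 .
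\end{equation}

\subsection{Distribution amplitudes}

Let $a^\mu$ be the collinear gluon field multiplied by $g_s$, in the gauge $a^+=0$, and let $P=p+a$. Twist-three accuracy means first order in $P_\perp$. By angular momentum conservation, only $P_R$ contributes for $\lambda=-$ and only $P_L$ for $\lambda=+$. We call this component $\pi_j$ when it acts on line $j$, so that $\hat\pi_j=\pi_j\sigma^\pm$ for $\lambda=\mp$.

For light-ray fields of definite momentum fractions, define
\begin{gather}
\langle V_0|\bar d_2u_1|0\rangle={\cal N}_0\Phi_V(x),\quad
\langle V_-|\bar d_2u_2|0\rangle={\cal N}_-\Phi_-(x),\quad
\langle V_+|\bar d_1u_1|0\rangle={\cal N}_+\Phi_+(x),\nonumber\\
\langle V_\mp|\bar d_2\,p_{R,L}\,u_1|0\rangle={\cal N}_\mp\kappa\,T_\mp(x),\qquad
\langle V_\mp|\bar d_2\,a_{R,L}\,u_1|0\rangle={\cal N}_\mp\kappa\,G_\mp(\alpha).
\end{gather}
The functions $\Phi_V$ and $\Phi_\mp$ have unit integral, and the constants ${\cal N}_\lambda$ cancel in $\delta_\lambda$. We write $\langle f\rangle_\Phi=\int_0^1dx\,\Phi f$ and $\langle f\rangle_G=\int d^3\alpha\,\delta(1-\sum\alpha_n)\,Gf$.

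The Dirac equation gives $u_2=\eta_uu_1$ and $\bar d_1=0$ for $\lambda=-$. For $\lambda=+$ it gives $\bar d_1=\eta_d\bar d_2$ and $u_2=0$. Here
\begin{equation}
\eta_u=\frac{\pi_u}{\kappa\bar\alpha_1},\qquad \eta_d=\frac{\pi_d}{\kappa\bar\alpha_2}.
\end{equation}
It follows that
\begin{equation}\label{eom}
T_-=\bar x\Phi_--\langle\delta(x-\alpha_1)\rangle_{G_-},\qquad
T_+=x\Phi_+-\langle\delta(\bar x-\alpha_2)\rangle_{G_+}.
\end{equation}

In terms of the standard LCDAs~\cite{BBKT,BJ},
\begin{equation}\label{dict}
\Phi_\mp=g_\perp^{(v)}\mp\tfrac14\,dg_\perp^{(a)}/dx,\qquad \alpha_3G_\mp=\widetilde\Phi_3^\parallel\pm\Phi_3^\parallel .
\end{equation}
For the $\rho$ meson, the conformal expansions of Ref.~\cite{BJ} become
\begin{align}
\Phi_V&=6x\bar x\,[1+a_2C_2^{3/2}(2x-1)],\nonumber\\
\Phi_-&=3x^2+a_2(18x^2-60x^3+45x^4)+10\zeta_3({\rm P}_2+{\rm P}_3)+\tfrac{15}8(2\omega_3-\tilde\omega_3)({\rm P}_3+{\rm P}_4),\nonumber\\
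G_-&=360\,\alpha_1\alpha_2\alpha_3\,[\zeta_3+\omega_3(\alpha_1-\alpha_2)+\tfrac12\tilde\omega_3(7\alpha_3-3)],\label{model}
\end{align}
with Legendre polynomials ${\rm P}_n(2x-1)$. The functions $\Phi_+$ and $G_+$ follow from $x\leftrightarrow\bar x$ and $\alpha_1\leftrightarrow\alpha_2$. The signs in Eq.~\eqref{dict} can be confirmed with the Lorentz-invariance relation of Ref.~\cite{Anikin}. Combined with Eq.~\eqref{eom}, it reads
\begin{equation}
\bar x\frac{d\Phi_-}{dx}=\Phi_V+\frac{d}{dx}\langle\delta(x-\alpha_1)\rangle_{G_-}-\Big\langle\frac{\delta(x-\alpha_1)-\delta(\bar x-\alpha_2)}{\alpha_3}\Big\rangle_{G_-},
\end{equation}
and Eq.~\eqref{model} satisfies it term by term.

\subsection{Spectator scattering}

A hard gluon connects the spectator to one of the four legs of $W$. The internal line so created is called $b^*$, $c^*$, $u^*$ or $d^*$. Without the collinear gluon, its momentum along the fermion flow is $p_b+k$, $p_c-k$, $k-\bar xq$ or $xq-k$, respectively. The collinear gluon can leave from $b$, $c$, $i$, $o$, the starred line or the hard gluon, which gives 24 diagrams. Emission from an external light leg is part of the LCDAs. We sum the diagrams by solving the field equations to first order in $\pi$.

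\paragraph{Heavy quarks.} The Dirac equation is equivalent to
\begin{equation}\label{dirac}
\psi_1=\frac1{P^-}(m+\hat P)\psi_2,\quad \bar\psi_2=\bar\psi_1(m-\hat P)\frac1{P^-},\quad
\Big[P^+-(m-\hat P)\frac1{P^-}(m+\hat P)\Big]\psi_2=0 .
\end{equation}
The background carries no minus momentum, so the last equation has no term linear in $\pi$. Hence $\psi_2$ and $\bar\psi_1$ propagate freely, and the external spinors can be normalized to
\begin{equation}
b_2=\bar c_1=1,\qquad b_1=1+2\hat\pi_b/t,\qquad \bar c_2=r-2\hat\pi_c .
\end{equation}
We treat the spectator as a particle in the $\bar{\bf 3}$ representation and put a bar on its spin operators. Its spinors are $\psi=(1+2\hat\pi_i/r,\,1)^T$ and $\bar\psi=(1,\,r-2\hat\pi_o)$. Equation~\eqref{cur} gives
\begin{equation}
j^-=2,\qquad j_{R,L}=2\big[s\bar\sigma^\mp+\tfrac2r\bar\sigma^\mp\hat\pi_i+2\hat\pi_o\bar\sigma^\mp\big].
\end{equation}

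\paragraph{Hard gluon.} Its field obeys $P^2A^\nu-P^\nu(P\cdot A)-2[P_\mu,P^\nu]A^\mu=j^\nu$, with $P$ in the adjoint representation. Color conservation gives $\pi_g=\pi_i-\pi_o$. All external lines solve their equations in the background, so the sum over the four attachments does not depend on the gauge of $A$.

We choose $A^-=0$. The only background field strength is $[P^+,P_\perp]$, so the commutator drops out of the minus and transverse equations. They become
\begin{equation}
P\cdot A=-j^-/P^-,\qquad P^2A_\perp=j_\perp-P_\perp j^-/P^- .
\end{equation}
Here $P^-=-s/2$. Also $P^2=k^2=-rs^2/4$ at zeroth order and $P^2=k^2/D_0$ at first order. In units of $2/k^2$, the solution for $\lambda=\mp$ is
\begin{equation}\label{A}
A^+=2r+2\pi_g\bar\sigma^\pm,\qquad \hat A=sX+\frac2sZ_\mp\sigma^\pm,
\end{equation}
where
\begin{gather}
X=\sigma^+\bar\sigma^-+\sigma^-\bar\sigma^+,\qquad Z_\lambda=D_0(\pi_i-r\pi_o)Y_\lambda,\nonumber\\
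Y_-=\bar\Pi_\up+\bar\Pi_\dn/r,\qquad Y_+=\bar\Pi_\dn+\bar\Pi_\up/r .
\end{gather}

\paragraph{Attachment to $b$ or $c$.} Replacing $P\to P+A$ in Eq.~\eqref{dirac} produces the vertex
\begin{equation}\label{V}
A^++\hat A\,\frac{m+\hat\pi_{\rm in}}{p^-_{\rm in}}-\frac{m-\hat\pi_{\rm out}}{p^-_{\rm out}}\,\hat A .
\end{equation}
Multiplying by the propagator $(m^2/P^--P^+)^{-1}$, we find
\begin{align}
\delta b_2&=\frac{A^+-s\hat A+2s(X\hat\pi_b/t+\hat\pi_{b^*}X)}{s^2+\omega},\nonumber\\
\delta\bar c_1&=\frac{A^+-(rs/t)\hat A+2s(X\hat\pi_{c^*}/t+\hat\pi_cX)}{rs^2/t-\omega-i0},\label{heavy}
\end{align}
with $\omega=0$ in the terms without $\pi$. The other two components are needed only at zeroth order. They are $\delta b_1=2rt/s^2-rX$ and $\delta\bar c_2=2r/s^2-X$.

\paragraph{Attachment to $u$ or $d$.} The Weyl equations are $P^+u_2=-P_Ru_1$, $P^-u_1=P_Lu_2$, $\bar d_1P^+=\bar d_2P_L$ and $\bar d_2P^-=-\bar d_1P_R$. We linearize them in $A$ and set $u_1=\bar d_2=1$:
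\begin{align}
\delta u_2&=-\frac{2\Delta(y)}{rs}(A_R+A^+u_2),&
\delta u_1&=-\frac2s(P_L\,\delta u_2+A_Lu_2),\nonumber\\
\delta\bar d_1&=-\frac{2\Delta(y)}{rs}(A_L-\bar d_1A^+),&
\delta\bar d_2&=-\frac2s(\delta\bar d_1P_R+\bar d_1A_R).\label{light}
\end{align}
Here $y=\alpha_2$ on the $u$ line and $y=\alpha_1$ on the $d$ line. It is increased by $\alpha_3$ when the term multiplying $\Delta(y)$ contains $\pi$.

\paragraph{The kernels.} Inserting Eqs.~\eqref{A}, \eqref{heavy} and \eqref{light} into Eq.~\eqref{W} gives
\begin{equation}
W_0=F_0+K^0,\qquad W_-=-\eta_uF_-+\sum_jK_j^-,\qquad W_+=-\eta_dF_++\sum_jK_j^+,
\end{equation}
where $j=b,c,u,d$ is the leg to which the hard gluon is attached. The $F_\lambda$ are the factorizable parts, which make up $H_\lambda$. Explicitly,
\begin{align}
F_0&=\frac4{s^2}\Pi_\up-X,\qquad K^0=2\Delta(x)\bar\sigma^+\sigma^-+\frac2r\Delta(\bar x)\bar\sigma^-\sigma^+,\nonumber\\
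F_-&=\frac{2t(1+r)}{s^2}\sigma^+-\bar\sigma^+(r\Pi_\up+\Pi_\dn),\qquad
F_+=\frac{2r(1+r)}{s^2}\sigma^--\bar\sigma^-(r\Pi_\dn+\Pi_\up),
\end{align}
and
\begin{align}
K_b^-&=\frac{2D_b}{s^2}\big[(\pi_g+s\pi_{b^*})\bar\sigma^+\Pi_\up-Z_-\sigma^+\big],\nonumber\\
K_c^-&=\frac{2tD_c}{rs^2}(\pi_g+s\pi_c)\bar\sigma^+\Pi_\up,\nonumber\\
K_u^-&=-2\eta_u\bar\sigma^+\Pi_\up+\frac4s\Delta(\bar\alpha_1)\Big[\frac{Z_-}{rs}+\eta_u\Big]\sigma^+,\nonumber\\
K_d^-&=\Delta(\alpha_1)\,\bar\sigma^+\Big[\frac4{rs}(\pi_{d^*}-s\pi_c)\Pi_\up-2\eta_u\Pi_\dn\Big],\nonumber\\
K_b^+&=\frac{2D_b}{s^2}(\pi_g+s\pi_b/t)\bar\sigma^-\Pi_\up,\nonumber\\
K_c^+&=\frac{2D_c}{rs^2}\big[(t\pi_g+s\pi_{c^*})\bar\sigma^-\Pi_\up-rZ_+\sigma^-\big],\nonumber\\
K_u^+&=\Delta(\alpha_2)\,\bar\sigma^-\Big[\frac4{rs}(\pi_{u^*}+s\pi_b/t)\Pi_\up-2\eta_d\Pi_\dn\Big],\nonumber\\
K_d^+&=-2\eta_d\bar\sigma^-\Pi_\up+\frac{4r}s\Delta(\bar\alpha_2)\Big[\frac{Z_+}{rs}-\eta_d\Big]\sigma^-.\label{K}
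\end{align}

\paragraph{Color.} The factorizable terms carry the coefficient $a_1$. The kernel $K^0$ and the $\eta$ terms in Eq.~\eqref{K} carry $\hat C_2$. In the latter we therefore replace $\eta_u\to\hat C_2\Phi_-(\alpha_1)$ and $\eta_d\to\hat C_2\Phi_+(\bar\alpha_2)$. The quark transverse momentum also flows through the starred light lines, where it gives $\pi_{d^*},\pi_{u^*}\to\hat C_2\kappa T_\mp$.

For the gluon part of $\pi_j$, the meson supplies the color matrix $T^a/(N_cC_F)$, and the result must be divided by the factorizable trace $N_cC_F$. For $Q_2$ there is a single color loop, which the hard gluon cuts into two arcs. An insertion on the arc containing $V$ has trace $N_cC_F^2$ and weight $\hat C_2$. An insertion on the other arc has trace $-C_F/2$ and weight $-\xi\hat C_2$.

For $Q_1$ there are two color loops. A nonfactorizable term arises only if the hard gluon ends on a light line and the collinear gluon leaves a heavy line. Its trace is $N_cC_F/2$ and its weight is $\hat C_1$. For both operators, an insertion on the spectator has an extra minus sign. The resulting weights are listed in Table~\ref{col}.

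\begin{table}[ht]
\caption{Coefficients of $\kappa G_\lambda$ to be substituted for the $\pi_j$ in Eq.~\eqref{K}.}\label{col}
\begin{center}
\begin{tabular}{cccccc}\hline\hline
&$\pi_i$&$\pi_o$&$\pi_b$&$\pi_c$&starred line\\\hline
$K_b$&$\xi\hat C_2$&$-\hat C_2$&$-\xi\hat C_2$&&$\hat C_2$\\
$K_c$&$-\hat C_2$&$\xi\hat C_2$&&$-\xi\hat C_2$&$\hat C_2$\\
$K_u$&$-\hat C_2-\hat C_1$&$\xi\hat C_2-\hat C_1$&$\hat C_2+\hat C_1$&&$-\xi\hat C_2$\\
$K_d$&$\xi\hat C_2-\hat C_1$&$-\hat C_2-\hat C_1$&&$\hat C_2+\hat C_1$&$-\xi\hat C_2$\\\hline\hline
\end{tabular}
\end{center}
\end{table}

\paragraph{Spin.} The pseudoscalar state is $(\up\dn-\dn\up)/\sqrt2$, with the spectator written second. The matrix elements are collected in Table~\ref{spin}, where
\begin{equation}
n_-=4+3r-4r^2+r^3,\quad n_+=r(3+r^2),\quad n_-'=5-r^2,\quad n_+'=1+3r^2 .
\end{equation}

\begin{table}[ht]
\caption{Spin matrix elements for $\lambda=\mp$, multiplied by $\sqrt2$. The last column is the value of $Y_\lambda$ in the product $Y_\lambda\sigma^\pm$.}\label{spin}
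\begin{center}
\begin{tabular}{lccccc|c}\hline\hline
&$\lambda$&$\sigma^\pm$&$\bar\sigma^\pm\Pi_\up$&$\bar\sigma^\pm\Pi_\dn$&$s^2F_\lambda$&$Y_\lambda$\\\hline
$B_c\to J/\psi$&$-$&$-1$&$1$&$0$&$-n_-$&$1$\\
&$+$&$1$&$0$&$-1$&$n_+$&$1$\\
$B_c^*\to\eta_c$&$-$&$1$&$0$&$-1$&$n'_-$&$1/r$\\
&$+$&$-1$&$1$&$0$&$-n'_+$&$1/r$\\\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Weak annihilation}

The remaining possibility is that the initial $\bar c$ enters the weak vertex. The final color-singlet $c\bar c$ pair must then couple to both the hard and the collinear gluon. Charge conjugation forbids this for the $J/\psi$ and allows it for the $\eta_c$.

The antiquark spinors are $v=(r+2\hat\pi,-1)^T$ in the final state and $\bar v=(-1,1)$ in the initial state, each with the spin label reversed. The spin matrix of the $\eta_c$ is then $\sigma^3/\sqrt2$, and Eq.~\eqref{cur} gives $j^-=0$ and $j_{R,L}=\mp4\sqrt2\,\pi$. The hard gluon has virtuality $\Omega$. The minus sign of the spectator line is absent here, which is the usual relative Fermi sign. In the units of Eq.~\eqref{A}, we thus have $A^+=0$ and $\sqrt2A_{R,L}=\mp rs^2\pi/\Omega$.

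This field carries momentum $(-\Omega,-1)$. Equation~\eqref{V} and the Weyl equations give
\begin{equation}
\delta b_2=\frac{-2\hat A}{t-r\Omega},\quad
\delta\bar v_1=\frac{2\hat A}{t\Omega-r+i0},\quad
\delta u_2=\frac{A_R}{1-\kappa\alpha_1},\quad
\delta\bar d_1=\frac{A_L}{1-\kappa\alpha_2}.
\end{equation}
The color trace of the pair is $\delta^{ab}/2$. This leads to the weight $\xi C_2$ for a heavy leg and $\xi(N_cC_1+C_2)$ for a light leg. Inserting these into Eq.~\eqref{W} with $\bar c\to\bar v$, we obtain the coefficients of $\kappa G_\mp$:
\begin{align}
\sqrt2K^-_{\rm ann}&=-\frac{N_c\xi\,rs^2}{\Omega}\Big[\frac{a_1}{1-\kappa\alpha_1}+\frac{2\hat C_2}{t-r\Omega}\Big],\nonumber\\
\sqrt2K^+_{\rm ann}&=-\frac{N_c\xi}{\Omega}\Big[\frac{rs^2a_1}{1-\kappa\alpha_2}+2\hat C_2D_c\Big].\label{ann}
\end{align}

\subsection{The effective coefficients}

The transverse correction $\delta_\mp$ is the matrix element of $-\sum K^\mp$ divided by that of $F_\mp$. We eliminate $T_\mp$ with Eq.~\eqref{eom} and the identity $\kappa\bar y\Delta(y)=\frac s2[(2+r)\Delta(y)+r]$. The constant in this identity cancels the pole-free terms $-2\eta_{u,d}$ in $K_u^-$ and $K_d^+$. Define
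\begin{equation}
y_u=(1+r\xi)\hat C_2+s\hat C_1,\qquad y_d=(r+\xi)\hat C_2-s\hat C_1 .
\end{equation}
Our main result for $B_c\to J/\psi V$ is
\begin{align}
n_-\delta_-={}&2s\hat C_2\Big\langle\frac{s(2+r)}r\Delta(x)-2\Delta(\bar x)\Big\rangle_{\Phi_-}\nonumber\\
&+2\kappa\hat C_2\Big\langle\big[t+\xi+(r+\xi)D_0\big]D_b-\frac tr(1+t\xi)D_c\Big\rangle_{G_-}\nonumber\\
&+\frac{4\kappa}r\Big\langle y_uD_0\Delta(\bar\alpha_1)-s\big[(t+\xi)\hat C_2+s\hat C_1\big]\Delta(\alpha_1)\Big\rangle_{G_-},\label{r1}\\[2mm]
n_+\delta_+={}&2s\hat C_2\big\langle2r\Delta(x)-s\Delta(\bar x)\big\rangle_{\Phi_+}\nonumber\\
&-2\kappa\Big\langle D_0\big[(1+r\xi)\hat C_2D_c+2y_d\Delta(\bar\alpha_2)\big]\Big\rangle_{G_+}.\label{r2}
\end{align}
For $B_c^*\to\eta_cV$ it is
\begin{align}
n'_-\delta'_-={}&-2s\hat C_2\big\langle s\Delta(x)+2\Delta(\bar x)\big\rangle_{\Phi_-}-\kappa s^2\big\langle\sqrt2K^-_{\rm ann}\big\rangle_{G_-}\nonumber\\
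&+\frac{2\kappa}r\Big\langle D_0\Big[(r+\xi)\hat C_2D_b+\frac2ry_u\Delta(\bar\alpha_1)\Big]\Big\rangle_{G_-},\label{r3}\\[2mm]
n'_+\delta'_+={}&2s\hat C_2\Big\langle2r\Delta(x)+\frac{s(2+r)}r\Delta(\bar x)\Big\rangle_{\Phi_+}+\kappa s^2\big\langle\sqrt2K^+_{\rm ann}\big\rangle_{G_+}\nonumber\\
&+2\kappa\hat C_2\Big\langle\frac{t+\xi}tD_b-\frac1r\big[1+t\xi+(1+r\xi)D_0\big]D_c\Big\rangle_{G_+}\nonumber\\
&-\frac{4\kappa}r\Big\langle y_dD_0\Delta(\bar\alpha_2)+\frac st\big[(1+t\xi)\hat C_2-s\hat C_1\big]\Delta(\alpha_2)\Big\rangle_{G_+}.\label{r4}
\end{align}
No symmetry of the LCDAs under $x\leftrightarrow\bar x$ has been assumed. From $K^0$ and $F_0$, the longitudinal corrections are
\begin{equation}\label{r0}
\delta_0=-\delta_0'=\frac{s^2}2\hat C_2\Big\langle\Delta(x)-\frac1r\Delta(\bar x)\Big\rangle_{\Phi_V}.
\end{equation}

\paragraph{Convergence.} Let $0<r<1$. Assume that $\Phi_\mp$ are integrable and continuously differentiable in $(0,1)$, and that $G_\mp/(\alpha_1\alpha_2\alpha_3)$ are continuously differentiable on the closed simplex. This holds at any finite order of the conformal expansion. Then all integrals in Eqs.~\eqref{r1}--\eqref{r4} exist, as follows.

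The denominators $s^2+\omega$, $\Omega$, $1-\kappa\alpha_{1,2}$ and $t-r\Omega$ are bounded below by $s^2$, $r^2$, $r^2$ and $2s$. The only singularities are therefore the pole of $\Delta$ at $x_0$ and the pole of $D_c$ at $x_c=2sx_0/t$. They satisfy $0<x_c<x_0<1/4$. Products of two singular factors reduce to single poles:
\begin{equation}\label{pf}
D_0D_c=\frac{tD_c-2sD_0}r,\qquad
D_0\Delta(\bar\alpha_{1,2})=\frac{x_0}{\alpha_{2,1}}\big[\Delta(\bar\alpha_{1,2})-D_0\big].
\end{equation}
The factor $1/\alpha_{2,1}$ is cancelled by $G_\mp$. Every singular term thus has the form $\int_0^1dy\,f(y)/(y-z+i0)$, where $z$ is an interior point at which $f$ is continuously differentiable. Such an integral is finite.

The function $\Phi_-$ does not vanish at $\bar x=0$, so a kernel $1/\bar x$ would give a logarithmic divergence, as in $B\to VV$. Here the momentum lost by the heavy spectator moves that pole to $\bar x=x_0$, where it produces a strong phase.

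\paragraph{Checks.} The factorizable terms give $[(1+r)A_1\pm sV]/A_0=n_\mp/2$ for the $B_c\to J/\psi$ form factors at $q^2=0$. This agrees with Eqs.~(29)--(31) of Ref.~\cite{QSYZ}. The kernel of $\delta_0$ agrees with Eq.~(10) of that paper, whose $x$ is our $\bar x$.

The new kernels are tested by the two null rotations, at $\omega=0$ and with the $\pi_j$ treated as numbers. The first sets $\pi_j\propto p_j^-$ and leaves $q$ and the spin basis unchanged. All $K_j^\mp$ should then vanish, and each of them does.

The second sets $\pi_j=p_j^+$, so that $\eta_d=-\eta_u=1$ and $\pi_i-r\pi_o=r\kappa/2$. It also rotates the heavy spinors by $\delta\psi_2=-\sigma^\pm\psi_1$ and $\delta\bar\psi_1=\bar\psi_2\sigma^\pm$. With $\Sigma^\pm=\sigma^\pm+\bar\sigma^\pm$, Lorentz invariance requires
\begin{equation}
\pm F_\mp+K_b^\mp+K_c^\mp=F_0\Sigma^\pm-r\Sigma^\pm F_0,\qquad
K_u^\mp+K_d^\mp=K^0\Sigma^\pm-r\Sigma^\pm K^0 .
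\end{equation}
Equation~\eqref{K} satisfies all four identities. For example, for $\lambda=-$ both sides of the second one equal
\[
2\Delta(\bar x)\,\sigma^+(\bar\Pi_\dn/r-\bar\Pi_\up)+2\Delta(x)\,\bar\sigma^+(\Pi_\dn-r\Pi_\up).
\]
This rotation does not preserve $A^-=0$, so it also tests gauge independence.

\section{Numerical results and discussion}

We take $V=\rho$ and $r=1/2$, which is close to $m_{J/\psi}/m_{B_c}=0.494$. Then $x_0=1/6$ and $x_c=1/9$. With Eq.~\eqref{model} and partial fractions as in Eq.~\eqref{pf}, every convolution is a combination of the elementary integrals
\begin{equation}
I_n(z)=\int_0^1\frac{z\,y^n\,dy}{z-y-i0},\qquad I_n=z\Big(I_{n-1}-\frac1n\Big),\qquad I_0=-z\ln\frac{1-z+i0}{-z+i0}.
\end{equation}
We write $\delta_\lambda=\hat C_2S_\lambda+\hat C_1U_\lambda$. For the asymptotic LCDAs, $U_\lambda=0$, and with $L=\ln5-i\pi$,
\begin{gather}
S_0=\frac{5L+12}{288},\qquad S_-=\frac{95L-312}{666},\qquad S_+=\frac{120-49L}{234},\nonumber\\
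S_-'=\frac{101L-168}{684},\qquad S_+'=-\frac{55L+24}{252}.
\end{gather}
The dependence on the LCDA parameters is linear and is given in Table~\ref{coef}.

\begin{table}[ht]
\caption{Coefficients of the LCDA parameters in $S_\lambda$ and $U_\lambda$ for $r=1/2$ and $N_c=3$.}\label{coef}
\begin{center}\footnotesize
\begin{tabular}{lccccc}\hline\hline
&$1$&$a_2$&$\zeta_3$&$\omega_3$&$\tilde\omega_3$\\\hline
$S_0$&$0.070-0.055i$&$-0.08-0.10i$&0&0&0\\
$S_-$&$-0.239-0.448i$&$-0.29+0.19i$&$2.76-5.26i$&$-0.67+0.90i$&$-1.02+3.39i$\\
$U_-$&0&0&$0.66-1.93i$&$-0.01+0.10i$&$0.06+0.86i$\\
$S_+$&$0.176+0.658i$&$0.38-0.21i$&$4.12+1.83i$&$1.00-0.47i$&$-3.28-1.20i$\\
$U_+$&0&0&$0.17-1.34i$&$-0.17-0.21i$&$0.52+1.17i$\\\hline
$S'_-$&$-0.008-0.464i$&$-0.25+0.10i$&$-1.88-3.14i$&$-0.81+0.01i$&$1.49+2.36i$\\
$U'_-$&0&0&$0.38-1.84i$&$-0.22-0.28i$&$0.64+1.59i$\\
$S'_+$&$-0.447+0.686i$&$0.26+0.04i$&$13.35+0.30i$&$0.42+0.26i$&$-8.43+2.03i$\\
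$U'_+$&0&0&$-0.98-0.76i$&$-0.52-0.81i$&$1.71+2.09i$\\\hline\hline
\end{tabular}
\end{center}
\end{table}

At $\mu\simeq2$~GeV we use $C_1=1.137$ and $C_2=-0.295$~\cite{BBNS2}, together with the sum-rule values~\cite{BJ}
\begin{equation}\label{inp}
a_2=0.10(5),\qquad\zeta_3=0.020(9),\qquad\omega_3=0.09(3),\qquad\tilde\omega_3=-0.04(2).
\end{equation}
The results are shown in Table~\ref{res}, and we comment on them below.

\begin{table}[ht]
\caption{Leading-order corrections to the effective coefficients. The WW column has $\zeta_3=\omega_3=\tilde\omega_3=0$. The errors come from Eq.~\eqref{inp} only and are added in quadrature.}\label{res}
\begin{center}\small
\begin{tabular}{lccccc}\hline\hline
Decay mode&$\lambda$&$\delta_\lambda$ (WW)&$\delta_\lambda$ (complete)&$|a_1^\lambda/a_1|^2$&$\arg a_1^\lambda$\\\hline
$B_c\to J/\psi\rho$&$0$&$-0.006+0.006i$&$-0.006+0.006i$&$0.99$&$0.4^\circ$\\
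&$-$&$0.026+0.042i$&$0.024(4)+0.049(5)i$&$1.05$&$2.6^\circ$\\
&$+$&$-0.021-0.063i$&$-0.056(10)-0.080(7)i$&$0.90$&$-4.6^\circ$\\\hline
$B_c^*\to\eta_c\rho$&$0$&$0.006-0.006i$&$0.006-0.006i$&$1.01$&$-0.3^\circ$\\
&$-$&$0.003+0.045i$&$0.015(3)+0.042(1)i$&$1.03$&$2.3^\circ$\\
&$+$&$0.041-0.068i$&$-0.041(25)-0.087(5)i$&$0.93$&$-5.0^\circ$\\\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{itemize}
\item The longitudinal correction is below $1\%$, which supports its omission in Ref.~\cite{Deng}. The transverse corrections are five to eleven times larger. They are not suppressed by $m_c/m_b$: for asymptotic LCDAs and $r\to0$, Eqs.~\eqref{r1} and \eqref{r2} give $\delta_-\to-\frac34\hat C_2$ and $\delta_+\to\frac12\hat C_2$.

\item The vertex corrections of Ref.~\cite{CCX} increase $a_1^{0,-,+}$ by $(3.4,\,2.8,\,5.0)\%$ at $\mu=m_b$, and so raise $|a_1^+/a_1^-|$ by about $2\%$. The present terms lower this ratio by $7\%$. For $B_c\to J/\psi\rho$ they give
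\begin{equation}
|a_1^+/a_1^-|^2=0.86\pm0.02,\qquad \arg(a_1^-/a_1^+)=(7.3\pm0.7)^\circ,
\end{equation}
with LCDA errors only. The helicity dependence of $|a_1^\lambda|$ is therefore larger than previously found, and opposite in sign.

\item The WW approximation is not sufficient for $\lambda=+$. The genuine twist-three terms more than double ${\rm Re}\,\delta_+$ and reverse the central value of ${\rm Re}\,\delta_+'$. They also make the color-singlet operator $Q_1$ nonfactorizable, with a coefficient $C_1/8$ that exceeds $|C_2|/3$.

\item To estimate observables, we use the lattice values $(V,A_0,A_1)=(0.724,0.477,0.457)$ at $q^2=0$~\cite{HPQCD}, as quoted in Ref.~\cite{Deng}. At leading power they give $H_0:H_-:H_+=1:0.359:0.108$. The $\delta_\lambda$ then change the $B_c\to J/\psi\rho$ rate by only $-0.6\%$, and move $f_L$ from $87.7\%$ to $87.1\%$. Both shifts are smaller than the form-factor uncertainties.

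\item The phases appear in the CP-conserving triple-product terms of the angular distribution, which vanish in naive factorization. With ${\cal A}_{\parallel,\perp}=({\cal A}_-\pm{\cal A}_+)/\sqrt2$ and the same inputs, we obtain
\begin{equation}
\frac{{\rm Im}({\cal A}_\perp{\cal A}_0^*)}{\sum_\lambda|{\cal A}_\lambda|^2}\simeq1.5\%,\qquad
\frac{{\rm Im}({\cal A}_\perp{\cal A}_\parallel^*)}{\sum_\lambda|{\cal A}_\lambda|^2}\simeq0.4\% .
\end{equation}

\item These numbers are leading-order estimates. Using the Wilson coefficients at $\mu=m_b$ reduces the $\hat C_2$ terms by about a third. The gluon virtuality is only $|k^2|\simeq1.2~{\rm GeV}^2$, so radiative and relativistic corrections may well exceed the quoted errors. For the $K^*$, Eqs.~\eqref{r1}--\eqref{r4} hold up to terms of relative order $m_s/m_{K^*}$.
\end{itemize}

\section{Summary}

We have derived the transverse amplitudes of $B_c\to J/\psi V$ and $B_c^*\to\eta_cV$ at leading order in NRQCD, including every twist-three contribution of the light meson in the chiral limit. The results are Eqs.~\eqref{r1}--\eqref{r4}. We find that (i) all convolutions converge, so no endpoint cutoff or new hadronic parameter is needed; (ii) naive factorization is violated at relative order $\alpha_s^0$, for the color-singlet operator as well; (iii) for $V=\rho$ the violation amounts to $(4\sim9)\%$ and gives the two transverse helicities opposite phases. Convergence has been shown at this order only. Whether it persists with loop corrections remains open.

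\end{document}
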